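# On the Fermi Liquid to Polaron Crossover: Exact Results at Arbitrary Filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve in closed form, at zero temperature and every filling, the dynamical mean field equations for electrons whose density couples to classical dispersionless phonons. The solution is unique and continuous in the coupling, so the first order transition previously reported away from half filling does not occur. At low nonzero temperature the solution is analytic, except possibly near one point.

## I. Introduction

This paper determines how a Fermi liquid turns into a polaron insulator in the dynamical mean field theory [1] of the Holstein model with classical phonons and a semicircular density of states. The treatment is analytic and covers every density $n$ and coupling $\lambda$.

The problem was formulated by Millis, Mueller and Shraiman (MMS) [2]. They found three ground states: an undistorted metal, a metal with frozen distortions, and an insulator. They located the boundaries at $n=1/2$. For $n\ne1/2$ they assumed at most two values of the displacement, and concluded that the distortions appear in a first order transition, with jumps in the spectral function and the mean square displacement. They conjectured that the change is continuous at $T>0$.

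Later mean field work gave analytic results for one electron [3] and at half filling [4,5]. Other densities have been treated numerically [6,7]. Recently Chubukov, Esterlis, Abanov and Prokof'ev [8] obtained variational upper bounds on the polaron threshold in two and three dimensions. They proposed that the metal gives way to a mixed state whose polaron fraction grows from zero. De Sousa [9] finds numerically that in two dimensions the mixture separates into a metal and a bipolaron crystal. We know of no exact threshold at general filling, and of no proof that the mean field solution is unique.

We obtain both. We prove that at most two displacements occur, find all $T=0$ solutions, and give the two phase boundaries in elementary functions. The intermediate state is a homogeneous version of the mixed state of Ref. [8]. It appears continuously and does not phase separate into other homogeneous states. We then prove the conjecture of MMS at low temperature.

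There are three limitations. Like MMS, we exclude density wave order, so our results do not conflict with Ref. [9]. We do not treat Jahn-Teller coupling. Finally, we establish the conjecture only at low $T$, and not near the single point $n=1/2$, $\lambda=3\pi/4$.

Section II sets up the equations. Section III solves them at $T=0$, Section IV treats $T>0$, and Section V concludes. The Appendices contain the longer proofs.

## II. Model and Formalism

### A. Hamiltonian

We take spinless electrons with

$$H=-\sum_{ij}t_{ij}d_i^\dagger d_j+\sum_i\Big[(x_i-\mu)\,d_i^\dagger d_i+\frac{x_i^2}{2\lambda}\Big]\tag{1}$$

and density of states $\sqrt{4-E^2}/2\pi$. In the notation of MMS, $x=gr$ and $\lambda=g^2$. They couple $x$ to $d^\dagger d-n$, which shifts $x$ and $\mu$ by $\lambda n$ and changes nothing else at fixed $n$. Our $\mu$ is the thermodynamic chemical potential. Particle-hole symmetry sends $x\to-\lambda-x$, $\mu\to-\lambda-\mu$ and $n\to1-n$.

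### B. Mean field equations

Let $P$ be the distribution of $x$. The effective field $\zeta(z)$, called $a$ by MMS, and the local Green function $G=z-\zeta$ are fixed by

$$z=\zeta+h(\zeta),\qquad h(\zeta)=\int\frac{dP(x)}{\zeta-x}.\tag{2}$$

Put $\zeta_l=\zeta(\mu+i\omega_l)$, with $\omega_l=(2l+1)\pi T$. The occupancy of a site with level $x$, the effective potential, and the distribution are

$$n(x)=\frac12+T\sum_l{\rm Re}\frac1{\zeta_l-x},\qquad V(x)=\frac{x^2}{2\lambda}+\int_0^xn(x')dx',\qquad dP\propto e^{-V/T}dx.\tag{3}$$

The density is $n=\int n(x)dP$. At $T=0$ the sum becomes an integral, and $P$ must be supported on the absolute minima of $V$. A *solution* is a pair $(P,\mu)$ satisfying these conditions.

We use one known result [10,11]. For every $P$, Eq. (2) has a unique solution in the upper half plane. It extends to a homeomorphism from the closed half plane onto the closure of $\{{\rm Im}\,\zeta>0:\int dP/|\zeta-x|^2<1\}$, with inverse $\zeta+h(\zeta)$.

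Let $\omega={\rm Im}\,z>0$ and $\omega'={\rm Im}\,\zeta$. Equation (2) gives $\int dP/|\zeta-x|^2=1-\omega/\omega'$, so $|G|\le1$ and $\omega'\geq\omega$. By the Schwarz inequality,

$${\rm Re}(1+h')=\frac{\omega}{\omega'}+2\omega'^2\int\frac{dP}{|\zeta-x|^4}\ge\frac\omega{\omega'}+2(\omega'-\omega)^2 .$$

Treating $\omega'\le2\omega$ and $\omega'>2\omega$ separately, we get

$$|d\zeta/dz|=|1+h'|^{-1}\le2+\omega^{-2/3}.\tag{4}$$

The function $1/(\zeta(z)-x)$ is the Green function of a spectral distribution with mean $x$ and variance 1. Hence $0\le n(x)\le1$, and $P$ concentrates exponentially on $[-\lambda,0]$ as $T\to0$. Also $\mu$ stays bounded if $n$ stays away from 0 and 1.

These facts give a *compactness property*. Take solutions with $\lambda,\mu$ converging and $T\to0$ (or $T=0$). By (4), $\zeta$ is equicontinuous up to the real axis, uniformly in $P$. Along a subsequence, $P$ converges weakly and $\zeta$ locally uniformly. Then $n$ converges, and $V$ converges locally uniformly, with all derivatives near any $x\ne\zeta(\mu)$. The limit is a $T=0$ solution.

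### C. Linear response

Varying (2) gives $\delta\zeta_l=[\delta\mu-\delta h(\zeta_l)]/[1+h'(\zeta_l)]$, where $\delta h=\int\delta P/(\zeta-x)$. At fixed $\lambda$, therefore,

$$\delta V(x)=\int Q(x,x')\delta P(x')-\phi_T(x)\delta\mu+{\rm const},\qquad \delta n=\int\phi_T\,\delta P+\kappa\,\delta\mu,\tag{5}$$

$$Q=T\sum_l\frac{[1+h'(\zeta_l)]^{-1}}{(\zeta_l-x)(\zeta_l-x')},\qquad \phi_T=\frac12+T\sum_l{\rm Re}\frac{[1+h'(\zeta_l)]^{-1}}{\zeta_l-x}.\tag{6}$$

Here $\kappa\geq 0$ is $\partial n/\partial\mu$ at fixed $P$.

At $T=0$ the integrals can be done. Write $\zeta_F=\zeta(\mu)=u+iy$. The spectral function at the Fermi level is then $y/\pi=\kappa$. Define

$$q(x)=(x-u)^2+y^2,\quad \alpha(x)=\arg(x-u+iy),\quad\phi=\frac\alpha\pi,\quad N(\alpha)=\frac{\alpha-\sin\alpha\cos\alpha}{\pi}.\tag{7}$$

If $y=0$, $\phi$ equals 1 for $x<u$ and 0 for $x>u$. In every case $\int dP/q\le1$, with equality if $y>0$.

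Since $d\omega/(1+h')=d\zeta/i$, integration in $\zeta$ gives $\phi_{T=0}=\phi$. Taking divided differences, denoted by square brackets, gives for $j\ge2$

$$\int\frac{d\omega}{2\pi}\,\frac{(1+h')^{-1}}{(\zeta-x_1)\cdots(\zeta-x_j)}=\phi[x_1,\dots,x_j].\tag{8}$$

In particular $Q(x,x')=\phi[x,x']$. Inserting $(1+h')/(1+h')$ in (3), we find

$$n(x)=\phi(x)-\int\phi[x,x',x']\,dP(x'),\qquad n=\int N(\alpha(x))\,dP(x).\tag{9}$$

For the second formula, note that $\iint\phi[x,x',x']dPdP={\rm Im}\,h(\zeta_F)^2/2\pi=\pi^{-1}\int\sin\alpha\cos\alpha\,dP$.

## III. Zero Temperature

### A. Statement of results

For $0<\tau<\pi$ let

$$k(\tau)=\frac{2(\sin\tau-\tau\cos\tau)}{\tau-\sin\tau\cos\tau}.\tag{10}$$

This function increases from 1 to 2 (Appendix A).

**Theorem 1.** *For each $\lambda>0$ and $0<n<1$ there is exactly one $T=0$ solution. It is continuous in $(\lambda,n)$, and $\mu$ is strictly increasing in $n$. There are couplings $\lambda_1(n)<\lambda_2(n)$, symmetric about $n=1/2$, that separate three regimes:*

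1. *For $\lambda\le\lambda_1$, $P$ is a single point and the spectral function is a semicircle.*
2. *For $\lambda_1<\lambda<\lambda_2$, $P$ has two points and $y>0$.*
3. *For $\lambda\ge\lambda_2$, $P$ has two points, with weights $n$ and $1-n$, and $y=0$.*

*For $n<1/2$ the first boundary is given, with $0<\tau<\pi$, by*

$$\lambda_1=\frac{(1+k^2-2k\cos\tau)^{3/2}}{2k^2N(\tau)},\qquad n=N(\theta),\qquad\cot\theta=\frac{1-k\cos\tau}{k\sin\tau}.\tag{11}$$

*The second is given, with $1<R<2$ and $C=(R+1/R)/2$, by*

$$\lambda_2=\frac{\Delta^3}{\Delta^2-1},\qquad\Delta^2=1+\frac{3}{1+2C-2C^2},\qquad\frac n{1-n}=\frac{R^3(2-R)}{2R-1}.\tag{12}$$

*As $n$ falls from $1/2$ to $0$, $\lambda_1$ rises from $3\pi/4$ to $27/8$, and $\lambda_2$ rises from $8/3$ to $27/8$. For $n\ne1/2$, as $\lambda\downarrow\lambda_1$, one weight vanishes linearly in $\lambda-\lambda_1$ while the two points stay apart.*

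The values at $n=1/2$ are those of MMS ($g=1.535$ and $1.63$). The common endpoint $27/8$ is the one-electron threshold [3]. The rest of this section proves the theorem.

### B. The effective potential

Let $d\nu=dP/q$. If $y=0$, place any missing mass at $x=u$, so that $\nu$ is always a probability measure. Put $F=q\phi$. Because $q\phi'=-y/\pi$ is constant,

$$F[x,x,x']=\phi(x)-q(x')\phi[x,x',x'].$$

Equation (9) then gives, up to an additive constant,

$$V(x)=\frac{x^2}{2\lambda}+\int F[x,x']\,d\nu(x').\tag{13}$$

For $y>0$ we have $F'''=-2w$, where $w=2y^3/\pi q^2$.

**Lemma 1.** *For any compactly supported $P$ and any $\mu$, $V$ has at most two local minima. If $x_1<x_2$ and*

$$V'(x_1)=V'(x_2)=0,\qquad V(x_1)=V(x_2),\tag{14}$$

*then $x_1,x_2$ are the absolute minima and $V''(x_j)>0$.*

The proof is in Appendix B. It follows that every solution has one or two points. By (9), a solution with $0<n<1$ and $y=0$ has one point on each side of $u$. This leaves three cases.

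### C. Intermediate coupling

Let $y>0$, and let $P$ have weights $p_1,p_2\ge0$ at points $x_1<x_2$ satisfying (14). Consider the triangle with vertices $x_1,x_2,\zeta_F$. Its base is $\Delta=x_2-x_1$, its sides are $d_j=|\zeta_F-x_j|$, and its apex angle is $\tau=\alpha_1-\alpha_2$, where $\alpha_j=\alpha(x_j)$. We abbreviate

$$s=\sin\tau,\quad c=\cos\tau,\quad a=\tau-sc,\quad R=d_1/d_2,\quad C=(R+1/R)/2,$$

$$L=C-c,\qquad M=k-C,\qquad D=1+kC-2C^2 .$$

Then $\Delta^2=2Ld_1d_2$, $y\Delta=sd_1d_2$ and $\sin\alpha_1\sin\alpha_2=s^2/2L$.

Write $[1^i2^j]$ for the divided difference with $x_1$ repeated $i$ times and $x_2$ repeated $j$ times. The numbers $F_{ij}=\pi\Delta^{i+j-3}F[1^i2^j]$ obey $F_{ij}=F_{i-1,j}-F_{i,j-1}$. With $x=x_1+\sigma\Delta$,

$$F[1^32]=-\int_0^1(1-\sigma)^2w\,d\sigma,\qquad F[1^22^2]=-2\int_0^1\sigma(1-\sigma)w\,d\sigma .$$

Now substitute $w\,dx=-(2/\pi)\sin^2\alpha\,d\alpha$ and

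$$\sigma=\frac{\sin\alpha_2\sin(\alpha_1-\alpha)}{s\sin\alpha},\qquad 1-\sigma=\frac{\sin\alpha_1\sin(\alpha-\alpha_2)}{s\sin\alpha}.$$

Together with $F[1^4]=-w(x_1)/3$, this gives

$$F_{31}=-\frac a{2LR},\quad F_{22}=-\frac{ak}{2L},\quad F_{13}=-\frac{aR}{2L},\quad F_{40}=-\frac{s^3}{3LR^2}.\tag{15}$$

Conditions (14) are equivalent to $V[1^22^2]=V[1^22]=V'(x_1)=0$. With $\nu_j=p_j/d_j^2$, the first two read

$$\nu_1(k-1/R)=\nu_2(k-R),\qquad \frac1\lambda=\frac{a}{\pi L\Delta}\Big(\frac{\nu_1}R+k\nu_2\Big).$$

Nonnegativity of the $\nu_j$ requires $1/k\le R\le k$. Using $\nu_1+\nu_2=p_1+p_2=1$, we obtain

$$\nu_1=\frac{k-R}{2M},\qquad p_1=\frac{R(k-R)}{2D},\qquad\Delta^2=\frac{2LM}D,\qquad\lambda=\frac{2\pi LM\Delta}{a(k^2-1)}.\tag{16}$$

Here $D=M(\nu_1R+\nu_2/R)>0$. The density is $n=p_1N(\alpha_1)+p_2N(\alpha_2)$. The condition $V'(x_1)=0$ fixes the position of the triangle, and $\mu=\zeta_F+h(\zeta_F)$.

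Conversely, by Lemma 1, each $(\tau,R)$ with $0<\tau<\pi$ and $1/k\le R\le k$ gives a solution. Particle-hole symmetry sends $R\to1/R$, so $R=1$ gives $n=1/2$.

At $R=k$ we have $p_1=0$, $d_2=1$ and $\Delta^2=1+k^2-2kc$. Equation (16) then reduces to (11), with $\theta=\alpha_2$. Appendix A shows that along this curve $\lambda_1$ increases from $3\pi/4$ to $27/8$ while $n$ decreases from $1/2$ to $0$. It also shows that $\partial\lambda/\partial C>0$ at fixed $\tau$.

### D. Weak coupling

Let $P$ be a single point $x_0$, with $y>0$, and put $\theta=\alpha(x_0)$. Then

$$y=\sin\theta,\qquad n=N(\theta),\qquad x_0=-\lambda n,\qquad\mu=-2\cos\theta-\lambda n,\tag{17}$$

$$V(x)-V(x_0)=(x-x_0)^2\Big(\frac1{2\lambda}+F[x_0,x_0,x_0,x]\Big).$$

This is a solution exactly when $\lambda\le\lambda_*$, where $1/\lambda_*=\max_x(-2F[x_0,x_0,x_0,x])$. The maximum is attained, because the function is positive and vanishes at infinity.

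If the maximum is at some $x\ne x_0$, then (14) holds at $\lambda_*$ with one weight zero. Thus $(\lambda_*,n)$ lies on the curve (11) or on its mirror image. If the maximum is at $x_0$, then $w'(x_0)=0$, so $\theta=\pi/2$ and $\lambda_*=3\pi/4$. In both cases $\lambda_*=\lambda_1(n)$.

On (11), the inequalities $1<k<\tau/s$ of Appendix A give

$$\frac{\lambda_1\sin\theta}\pi=\frac{1+k^2-2kc}{2k(\tau/s-c)}<1.\tag{18}$$

At $n=1/2$ the left side is $3/4$. Hence $d\mu/dn=\pi/\sin\theta-\lambda>0$ throughout this regime.

### E. Strong coupling

Let $y=0$ and $x_1<u<x_2$, so that $p_1=n$. By (9), up to a common constant,

$$V=\frac{x^2}{2\lambda}+x-\mu-\frac{1-n}{x_2-x}\quad(x<u),\qquad V=\frac{x^2}{2\lambda}-\frac n{x-x_1}\quad(x>u).$$

The two branches match at $u$ because $\mu=u+h(u)$. Conditions (14) give $x_2=-\lambda n/\Delta^2$ and

$$\lambda=\frac{\Delta^3}{\Delta^2-1},\qquad\mu=-\frac\lambda2+\Big(n-\frac12\Big)\Big(\Delta+\frac3\Delta-\lambda\Big).\tag{19}$$

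It remains to find $u$. Put $\sigma=d_1/\Delta$, so that $R=\sigma/(1-\sigma)$. The conditions $\mu=u+h(u)$ and $\int dP/q\le1$ become

$$(2\sigma-1)\Delta^2=\beta(\sigma)\equiv n\frac{3\sigma-2}\sigma+(1-n)\frac{3\sigma-1}{1-\sigma},\qquad\Delta^2\ge\frac{\beta'(\sigma)}2.\tag{20}$$

Define

$$\Gamma=\beta-(\sigma-\tfrac12)\beta'=(1-n)R(2-R)-n(2R-1)/R^2 .$$

Then (20) says $\Gamma=(2\sigma-1)(\Delta^2-\beta'/2)$, with the last factor nonnegative.

On $1/2<R<2$, the function $R^3(2-R)/(2R-1)$ falls strictly from $\infty$ to $0$. Indeed its logarithmic derivative is $-6(R-1)^2/[R(2-R)(2R-1)]$. So $\Gamma$ has a single zero $R_n$, given by the last equation in (12). It is positive for $R<R_n$ and negative for $R>R_n$.

For $n<1/2$ we have $R_n>1$, and the allowed range is $1<R\le R_n$. There $\Delta^2=\beta/(2\sigma-1)$ has derivative $-2\Gamma/(2\sigma-1)^2$. It therefore falls strictly from $\infty$ to $\beta'/2$ at $R_n$, which is the value in (12). For $n=1/2$ only $\sigma=1/2$ is allowed, with any $\Delta\ge2$.

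In all cases $\Delta\ge2$, and there $\lambda$ increases with $\Delta$. Thus there is exactly one solution of this type if $\lambda\ge\lambda_2(n)$, and none otherwise. It has

$$\frac{d\mu}{dn}=\Delta+\frac3\Delta-\lambda=\frac{2\Delta^2-3}{\Delta(\Delta^2-1)}>0 .$$

The curve (12) is the limit $\tau\to\pi$ of (16). Along it $\Delta$ increases with $R$ from 2 to 3, which gives the stated behavior of $\lambda_2$.

### F. Uniqueness and continuity

At a solution, consider variations $\delta P=\delta p\,(\delta_{x_1}-\delta_{x_2})-\sum_j\xi_j\delta'_{x_j}$, where the $x_j$ are the absolute minima of $V$. We set $\xi_j=0$ if $p_j=0$, and $\delta p=0$ if there is only one minimum. The second variation of the energy is

$$S=\iint Q\,\delta P\,\delta P+\sum_{p_j>0}\frac{V''(x_j)\,\xi_j^2}{p_j}.\tag{21}$$

**Lemma 2.** *$S$ is positive definite at every $T=0$ solution with $0<n<1$.*

The proof is in Appendix C.

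Move through the family (16) in a direction $(\delta\tau,\delta R)\neq0$ for which $\delta\lambda=0$. Linearizing (14) gives $\delta V(x_1)=\delta V(x_2)$ and $\delta V'(x_j)=-V''(x_j)\delta x_j$. Put $\xi_j=p_j\delta x_j$ and integrate (5) against $\delta P$. The result is

$$\delta\mu\,\delta n=S+\kappa\,\delta\mu^2 .\tag{22}$$

If the right side vanished, Lemma 2 would give $\delta\mu=0$ and $\delta P=0$. Then $\delta\zeta_F=0$ and $\delta V$ would be constant, so $\delta x_j=0$. This contradicts $(\delta\tau,\delta R)\ne0$. Hence $\delta\mu\,\delta n>0$, and the Jacobian $\partial(\lambda,n)/\partial(\tau,R)$ never vanishes on $0<\tau<\pi$, $1/k\le R\le k$.

On the line $R=1$ we have $\partial\lambda/\partial R=0$, so $\partial\lambda/\partial\tau\neq0$. There

$$\lambda=\lambda_0(\tau)\equiv\frac{8\sin^3(\tau/2)}{(k+1)N(\tau)},$$

which must therefore increase from $3\pi/4$ to $8/3$.

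Now fix $\lambda$ and take $R\ge1$. Since $\partial\lambda/\partial C>0$, each $\tau$ with $\lambda_0(\tau)\le\lambda\le\lambda_1(\tau)$ gives exactly one $R$, and no other $\tau$ gives any. Both bounds increase with $\tau$. The solutions of Sec. III C thus exist only for $3\pi/4<\lambda<27/8$, and they form a single arc. The arc starts on the curve (11). It ends at $n=1/2$ if $\lambda\le8/3$, and on the curve (12) otherwise.

The Jacobian and $\partial\lambda/\partial R$ have fixed signs on the connected region $1<R<k$. So $dn/d\tau$ has the same sign on all arcs. That sign is positive, because the arcs with $\lambda<8/3$ run from $n<1/2$ to $n=1/2$.

The arc therefore covers exactly once the densities covered by neither Sec. III D nor Sec. III E. With particle-hole symmetry, this proves existence, uniqueness and $\lambda_1<\lambda_2$. Continuity follows from uniqueness and the compactness property. We have shown that $\mu$ increases with $n$ in each regime.

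Finally, $p_1$ has a simple zero at $R=k$. There the Jacobian, $\Delta$, and $dn/d\tau$ along (11) are all nonzero. So $p_1$ vanishes linearly in $\lambda-\lambda_1$ at fixed $n$. This completes the proof of Theorem 1. ∎

### G. Physical consequences

MMS showed that for $n\ne1/2$ the splitting $\Delta$ cannot grow continuously from zero, and inferred a first order transition. The first statement is correct, but the new minimum enters with zero weight. The variance $p_1p_2\Delta^2$ and the spectral function are continuous.

The elastic scattering rate, which sets the residual resistivity, is also continuous at $\lambda_1$. From $\Sigma=\zeta-1/G$ and $|G(\mu)|^2=1-\nu_1\nu_2\Delta^2$,

$$-{\rm Im}\,\Sigma(\mu)=\frac{y\,\nu_1\nu_2\Delta^2}{1-\nu_1\nu_2\Delta^2}.$$

For $n\neq1/2$ this rises linearly from zero at $\lambda_1$.

The left side of (18) is the conventional Migdal-Eliashberg coupling at the threshold. It is below 1 at every filling and vanishes as $n^{1/3}$ at low density. The variational bound of Ref. [8] has the same low density behavior in three dimensions.

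## IV. Nonzero Temperature and Degeneracy

**Theorem 2.** *Let $K$ be a compact set of pairs $(\lambda,n)$ with $\lambda>0$ and $0<n<1$, not containing $(3\pi/4,1/2)$. There is a $T_0>0$ such that, for $0<T<T_0$ and $(\lambda,n)\in K$, there is exactly one solution. It is analytic in $\lambda$, $n$ and $T$, and $\partial n/\partial\mu>0$.*

The proof is in Appendix D. The set $K$ may cross both phase boundaries. Away from half filling, both transitions therefore become crossovers at every sufficiently small $T>0$.

If $N_d$ electron flavors couple to the same oscillator, the electronic part of $V$ is multiplied by $N_d$ [2]. Theorem 1 then holds with $\lambda$ replaced by $N_d\lambda$ and with $n$ the density per flavor. For $N_d=2$ the trapped objects are bipolarons.

## V. Conclusions

The homogeneous mean field equations for classical phonons can be solved completely at $T=0$. The three regimes of MMS occur at every filling and are separated by the curves (11) and (12). Distorted sites appear with finite displacement and vanishing concentration. There is no metastable homogeneous solution and no density jump. At low temperature the transitions become crossovers.

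Analyticity at all $T>0$, and near $(3\pi/4,1/2)$, remains open. So do the Jahn-Teller case and the competition with density wave order.

## Appendix A: Elementary Inequalities

Put $v=\tau/s$. The function $\tau-s(14+c)/(9+6c)$ vanishes at $\tau=0$ and has derivative $6(1-c)^3/(9+6c)^2$. This gives the classical bounds

$$v>\frac{14+c}{9+6c}>\frac3{2+c}.\tag{A1}$$

The function $k=2(1-vc)/(v-c)$ is decreasing in $v$, and equals $4/(3+c)$ at $v=3/(2+c)$. Also $2(s-\tau c)-a$ vanishes at $\tau=0$ and has derivative $2s(\tau-s)>0$. Hence

$$1<k<\frac4{3+c}<\min(2,v).\tag{A2}$$

Differentiation gives

$$s\,N'/N=k+2c=\frac{2s^2}{v-c},\qquad s\,k'=(k+2c)(v-k)=2-kc-k^2>0 .$$

Also $k=1+\tau^2/10+\dots$ at small $\tau$, and $k\to2$ as $\tau\to\pi$.

On the curve (11) these formulas give $s(\Delta^2)'=2(3k-k^3-2c)$, and therefore

$$\frac{d\ln\lambda_1}{d\tau}=\frac{2(k^2-1)k'}{k\Delta^2}>0,\qquad\frac{d\cot\theta}{d\tau}=\frac{2(k^2-1)}{k^2s^2}>0 .$$

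The pair $(\lambda_1,\theta)$ tends to $(3\pi/4,\pi/2)$ as $\tau\to0$, and to $(27/8,0)$ as $\tau\to\pi$.

For $1/k\le R\le k$, put $\epsilon=C-1$. Then

$$0\le\epsilon\le\frac{(k-1)^2}{2k}\le\frac{k-1}4 .\tag{A3}$$

In particular $M>0$ and $L\le C+1\le9/4$. Since $M-D=\epsilon(2C+1-k)\ge0$, Eq. (16) gives

$$2\frac{\partial\ln\lambda}{\partial C}=\frac3L-\frac3M+\frac{4C-k}D\ \ge\ \frac3L+\frac{3\epsilon-M}M\ \ge\ \frac3L-1>0 .$$

## Appendix B: Proof of Lemma 1

Write $V''=1/\lambda-\chi$, where $\chi=-n'(x)$. We show that $\chi$ has a single peak.

Suppose $y>0$. By (13), $\chi(x)=\int\psi(x;x')\,d\nu(x')$, where

$$\psi=-2F[x,x,x,x']=\frac2{(x-x')^3}\int_{x'}^x(r-x')^2w(r)\,dr .$$

With primes on $\psi$ denoting $x$ derivatives, $(x-x')\psi'+3\psi=2w$. Differentiate this and use $w'/w=-2q'/q$. One finds

$$(q^2\psi')'=-\frac{4q^{1/2}}{x-x'}\,(q^{3/2}\psi)' .\tag{B1}$$

Let $b=\alpha(x')-\alpha(x)$, which increases with $x$ and has the sign of $x-x'$. The substitution of Sec. III C gives

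$$q^{3/2}\psi=2y^2\sin\alpha(x')\,\frac{N(b)}{\sin^3b}.$$

The function $N(b)/\sin^3b$ is even. On $(0,\pi)$ its logarithmic derivative is $[k(b)-\cos b]/\sin b>0$, by Appendix A. So (B1) is negative for $x\ne x'$.

Thus $q^2\psi'$ is strictly decreasing in $x$ for every $x'$, and the same holds for $q^2\chi'$. Since $\chi$ is positive and integrable, it strictly rises and then strictly falls.

Suppose $y=0$. By (9),

$$n(x)=1-\int_{x'>u}\frac{dP}{(x-x')^2}\quad(x<u),\qquad n(x)=\int_{x'<u}\frac{dP}{(x-x')^2}\quad(x>u).$$

So $\chi$ is strictly increasing or zero for $x<u$, and strictly decreasing or zero for $x>u$. At $u$, $n(x)$ jumps down by $1-\int dP/q\ge0$.

In both cases $V'$ increases, then decreases (possibly by a jump, possibly not at all), and then increases again. Hence $V$ has at most two local minima. Under (14), $V'$ takes both signs between its zeros $x_1$ and $x_2$. These zeros must then lie inside the two increasing branches. They are the two minima, and $V''>0$ at each. ∎

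## Appendix C: Proof of Lemma 2

*One minimum.* Here $V''(x_0)=1/\lambda-4\sin^3\theta/3\pi$ and $\phi[x_0,x_0,x_0,x_0]=-\sin3\theta/3\pi$. So $S=\xi^2(1/\lambda-\sin\theta/\pi)$, which is positive by (18).

*Insulator.* Here $Q$ vanishes for two points on the same side of $u$, and equals $-1/|x-x'|$ otherwise. With $\bar x=\sum p_jx_j$, the form $S$ is the Hessian of

$$\frac{\bar x^2}{2\lambda}+p_1(\bar x-\mu)+p_1p_2\Big(\frac{\Delta^2}{2\lambda}-\Delta-\frac1\Delta\Big).$$

Using (19),

$$S=\frac{\delta\bar x^2}\lambda+2\,\delta\bar x\,\delta p+\Big(\Delta+\frac3\Delta\Big)\delta p^2+p_1p_2\frac{\Delta^2-3}{\Delta^3}\,\delta\Delta^2 .$$

This is positive definite, because $\Delta\ge2$ and $\Delta+3/\Delta>\lambda$.

*Two minima with $y>0$.* Put $m=\xi_1+\xi_2-\Delta\,\delta p$. Acting on a function $f$, $\delta P$ gives $mf[12]-\Delta\xi_1f[1^22]+\Delta\xi_2f[12^2]$. With $f_{ij}=\pi\Delta^{i+j-1}\phi[1^i2^j]$, it follows that

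$$\pi\Delta^3\!\iint Q\,\delta P\delta P=f_{22}m^2-2m(f_{32}\xi_1-f_{23}\xi_2)+f_{42}\xi_1^2-2f_{33}\xi_1\xi_2+f_{24}\xi_2^2 .$$

Since $\alpha={\rm Im}\ln(x-\bar\zeta_F)$, we have $f_{11}=-\tau$ and, for $i\ge2$,

$$f_{i0}=\frac{(-1)^i}{i-1}\,{\rm Im}\,(e^{-i\tau}/R-1)^{i-1}.$$

(In the exponential, $i$ is the imaginary unit.) Exchanging the indices of $f_{ij}$, or of $F_{ij}$ with $i+j\geq4$, replaces $R$ by $1/R$ and multiplies by $(-1)^{i+j}$. The recursion $f_{ij}=f_{i-1,j}-f_{i,j-1}$ gives

$$f_{22}/s=2(v-C),\qquad f_{32}/s=3v-R-\frac3R+\frac c{R^2},$$

$$-f_{33}/s=B\equiv6v-8C+2c(2C^2-1),$$

$$f_{42}/s=4v-R-\frac6R+\frac{4c}{R^2}-\frac{4c^2-1}{3R^3}.$$

Conditions (14) imply $V''(x_1)=2\Delta^2V[1^32^2]$. From (13) and (15),

$$\frac{\pi\Delta^3V''(x_1)}{p_1}=\frac{4L}R\Big(F_{42}+\frac{\nu_2}{\nu_1}F_{33}\Big)=\frac1R\Big[-2ak+\frac{4a}R-\frac{4s^3}{3R^2}+4aM\frac{\nu_2}{\nu_1}\Big].$$

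The expression for $x_2$ is the mirror image.

Now set $\eta_1=\xi_1R^{-1/2}$, $\eta_2=\xi_2R^{1/2}$, and

$$e=v-C>0,\qquad X=4v(2C+c)-4(C^2+2),\qquad Y=4(v-c)M>0 .$$

Note that $X+Y=4eL$. Adding the terms above gives

$$\frac{\pi\Delta^3S}s=2em^2-2m\ell+X(\eta_1^2+\eta_2^2)+Y\Big(\frac{\nu_2}{\nu_1}\eta_1^2+\frac{\nu_1}{\nu_2}\eta_2^2\Big)+2B\eta_1\eta_2,$$

where $\ell=(R^{1/2}f_{32}\eta_1-R^{-1/2}f_{23}\eta_2)/s$.

Let $U=\eta_1+\eta_2$, $Z=\eta_1-\eta_2$ and $W=U+(\nu_2-\nu_1)Z$. The coefficient of $Y$ equals $W^2/(4\nu_1\nu_2)-2\eta_1\eta_2$, which is at least $W^2-2\eta_1\eta_2$. Hence

$$\frac{\pi\Delta^3S}s\ge2em^2-2m\ell+A_+U^2+A_-Z^2+YW^2,\qquad A_\pm=\frac{X\pm(B-Y)}2 .\tag{C1}$$

This also holds if $\nu_j=0$, because then $\eta_j=W=0$.

Substituting $k(v-c)=2(1-vc)$, one finds

$$A_+=[v(9+6c)-14-c]+\epsilon\,[6v-8+2c-2(1-c)\epsilon],$$

$$A_-=(v-c)(k-1+2\epsilon)-2(1+c)\epsilon^2 .$$

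The first bracket in $A_+$ is positive by (A1). So is the second, since $6v-8+2c>2(1-c)^2/(2+c)$ and $\epsilon<k-1<(1-c)/(3+c)$. For $A_-$, the inequalities $v-c>k-1\ge4\epsilon$ give $A_->(k-1)^2$.

Next put $\rho_\pm=(R^{1/2}\pm R^{-1/2})/2$, so that $\rho_+^2=(C+1)/2$ and $\rho_-^2=\epsilon/2$. Then

$$\ell=\rho_+[3v-3-(1-c)(2C-1)]\,U+\rho_-[3(v-c)-2(1+c)\epsilon]\,Z .$$

We have $(C+1)[3v-3-(1-c)(2C-1)]=A_++3Y/4$ and $(\nu_2-\nu_1)M=2\rho_+\rho_-$. Therefore

$$\ell=\frac{A_+U+\frac34YW}{2\rho_+}-2(1+c)\epsilon\rho_-Z .$$

Complete the squares in $U$, $Z$ and $W$ in (C1). The remaining coefficient of $m^2$ is

$$2e-\frac{A_++9Y/16}{2(C+1)}-\frac{2(1+c)^2\epsilon^3}{A_-}\ >\ \frac{A_-}{2(C+1)}-\frac{2(1+c)^2\epsilon^3}{A_-}.$$

Here we used $A_+=4eL-Y-A_-$ and $L\le C+1$. The right side is positive. Indeed, by (A3) and $(k-1)^2/k^3\le1/8$,

$$4(C+1)(1+c)^2\epsilon^3\le36\epsilon^3\le\frac{9(k-1)^6}{2k^3}<(k-1)^4<A_-^2 .$$

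So $S=0$ forces $m=U=Z=0$, which means $\delta P=0$. ∎

## Appendix D: Proof of Theorem 2

Fix $(\lambda,n)\in K$, and let $\mu$ be its $T=0$ chemical potential.

**1. There is only one $T=0$ solution at $(\lambda,\mu)$.** By Theorem 1 and symmetry, we need only exclude solutions of density zero. By (9), such a solution has $y=0$, $P=\delta_0$, $u\le-1$ and $\mu=u+1/u\le-2$.

If $\lambda\le27/8$, the chemical potential of Theorem 1 exceeds its $n\to0$ limit, which is $-2$. This rules out such a solution.

If $\lambda>27/8$, Eq. (19) gives $\mu>\mu_-\equiv-(\Delta+3/\Delta)/2>-\Delta-1/\Delta$. The empty state would then have $u>-\Delta$ and $V(-\Delta)-V(0)=\mu_--\mu<0$. So it is not a solution.

**2. Nearby solutions at low $T$ are stable.** We claim that every solution with small $T>0$ and parameters close to $(\lambda,\mu)$ satisfies

$$S_T[f]\equiv T\int f^2dP+\iint Q\,f(x)f(x')\,dP\,dP>0\tag{D1}$$

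for all nonzero real $f\in L^2(P)$ with mean zero.

Suppose not. Take a sequence of counterexamples with $T\to0$, parameters tending to $(\lambda,\mu)$, and $T\int f^2dP=1$. By step 1 and compactness, the solutions converge to that of Theorem 1.

The limiting potential has one or two absolute minima $x_j\neq\zeta_F$. They are nondegenerate, by Lemma 1 and Sec. III D. This is the only place where we exclude $(3\pi/4,1/2)$.

Choose small fixed intervals $I_j$ around the $x_j$. On them $|\zeta_l-x|\ge c_0(1+|\omega_l|)$ for some $c_0>0$. Let $\tilde x_j$ be the minimum of the current $V$ in $I_j$, and define

$$\tilde p_j=P(I_j),\qquad\delta p_j=\int_{I_j}f\,dP,\qquad\xi_j=\int_{I_j}(x-\tilde x_j)f\,dP .$$

By Laplace's method, the conditional second moment of $x-\tilde x_j$ in $I_j$ is $[1+o(1)]\,T/V''(x_j)$, and the fourth moment is $O(T^2)$. The Schwarz inequality then gives

$$\sum_j\frac{V''(x_j)\xi_j^2}{\tilde p_j}\le1+o(1),\qquad\int_{I_j}(x-\tilde x_j)^2|f|\,dP=O(T^{1/2}).\tag{D2}$$

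Outside the intervals, $\int|f|\,dP$ is exponentially small in $1/T$, and therefore so is $\sum_j\delta p_j$. Using $|\zeta_l-x|\ge|\omega_l|\ge\pi T$ there, we find

$$\int\frac{f\,dP}{\zeta_l-x}=\sum_j\Big[\frac{\delta p_j}{\zeta_l-\tilde x_j}+\frac{\xi_j}{(\zeta_l-\tilde x_j)^2}\Big]+\frac{O(T^{1/2})}{1+|\omega_l|}.$$

Insert this in (6). By (4) the frequency sums are dominated by an integrable function, so they converge to the $T=0$ integrals.

If $p_j=0$ in the limit, then $\xi_j\to0$ by (D2). Thus the $Q$ term in (D1) equals the $Q$ term in (21), evaluated at $\delta p=\delta p_1$ and the allowed $\xi_j$, up to an error $o(1)(1+\delta p_1^2)$.

By Lemma 2 there is a $c_1\in(0,1)$ such that the $Q$ term in (21) is at least

$$c_1\delta p_1^2-(1-c_1)\sum_{p_j>0}V''(x_j)\xi_j^2/p_j .$$

With (D2), this gives $S_T\ge c_1-o(1)$, a contradiction.

**3. Stability implies uniqueness.** Fix parameters for which (D1) holds at every solution. Consider the Banach space of continuous functions $\Omega$ with $\Omega(0)=0$ and norm $\sup|\Omega(x)|/(1+|x|)^{3/2}$. Given $\Omega$, form $dP\propto\exp[-(x^2/2\lambda+\Omega)/T]\,dx$, and set $\Phi(\Omega)(x)=\int_0^xn(x')dx'$.

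The solutions are the fixed points of $\Phi$. The map is analytic in $\Omega$, $\lambda$, $\mu$ and $T$, since (4) bounds $|1+h'(\zeta_l)|^{-1}$ uniformly in $l$. Its values are 1-Lipschitz functions, and these form a compact set. So the Leray-Schauder degree of $1-\Phi$ on a large ball is 1.

If $D\Phi$ has no real eigenvalue $\Lambda\ge1$ at a fixed point, then that point is isolated and has index $+1$ [12]. Let $\delta\Omega$ be an eigenvector with real eigenvalue $\Lambda$, and put $f=-(\delta\Omega-\int\delta\Omega\,dP)/T$. Integrating (5) against $f\,dP$ gives

$$S_T[f]=(1-\Lambda)\,T\int f^2dP .$$

So $\Lambda<1$ by (D1). Every fixed point has index $+1$, and hence there is exactly one. It is analytic in the parameters by the implicit function theorem.

**4. Fixed density.** Vary $\mu$ and write $\delta P=f\,dP$. Equation (5) gives $\delta\mu\,\delta n=S_T[f]+\kappa\,\delta\mu^2$, and $\kappa>0$ at $T>0$. So $\partial n/\partial\mu>0$.

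By compactness and Theorem 1, every low temperature solution with coupling and density close to $(\lambda,n)$ has chemical potential close to $\mu$. For the same reason, the densities attained on a small fixed interval around $\mu$ cover a fixed neighborhood of $n$. So there is exactly one solution at each such density, and it is analytic. Finitely many of these neighborhoods cover $K$. ∎
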